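\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setlist{noitemsep,topsep=5pt,leftmargin=*}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{^{\sf T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{A moment formula to optimize a graph-based polynomial\\ from queueing theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
The probability of finding $d$ jobs in a certain queueing system with redundancy is
proportional to a polynomial $f_d$ whose variables are indexed by the $L$-subsets of an
$n$-set. Polak [SIAM J.\ Appl.\ Algebra Geom.\ 6 (2022), 243--266] proved that $f_d$ is
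convex over the standard simplex for $L=2$ and $d\le 9$, by a symmetry reduction followed
by a computer verification. We observe that $d!\,f_d(x)$ is the $d$-th moment of a
nonnegative random variable that is linear in $x$. This gives a short proof of convexity
for all $d$, $n$ and $L$, and shows that the uniform probability vector is the unique
minimizer, which answers a question of Cardinaels, Borst and Van Leeuwaarden.

The symmetry reduction is not needed for this, but it is of independent interest. We give
it a short proof as well, which uses no representation theory and works for every $L$.

\section{Introduction}

Let $n\ge L\ge 2$ and $d\ge 2$ be integers. Write $[n]:=\{1,\ldots,n\}$, let
$E:=\binom{[n]}{L}$ be the set of $L$-subsets of $[n]$, called \emph{edges}, and put
$m:=|E|$. The subject of this paper is the polynomial
\begin{align}\label{fd}
f_d(x):=\sum_{(e_1,\ldots,e_d)\in E^d}\ \prod_{i=1}^d
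\frac{x_{e_i}}{|e_1\cup\cdots\cup e_i|},\qquad x\in\R^E,
\end{align}
on the standard simplex $\Delta_m:=\{x\in\R^E : x\ge 0,\ \sum_e x_e=1\}$.

Cardinaels, Borst and Van Leeuwaarden \cite[Conjecture 2]{CBL} conjectured for $L=2$ that
$x^*:=\frac1m(1,\ldots,1)$ minimizes $f_d$ over $\Delta_m$. Brosch, Laurent and Steenkamp
\cite[Question 1]{BLS} posed the question for every $L$. They noted that convexity of
$f_d$ suffices, and proved convexity for $d=2$ and for $(L,d)=(2,3)$. Polak
\cite[Theorem 1.1]{Polak} reached $L=2$ and $d\le 9$, which to our knowledge is the best
result so far. We prove his theorem without either restriction.

\begin{theorem}\label{convex}
For all $n\ge L\ge 2$ and $d\ge 2$, the polynomial $f_d$ is strictly convex over the
nonnegative orthant $\R^E_{\ge0}$, and in particular over $\Delta_m$.
\end{theorem}

\begin{corollary}\label{minimum}
For all $n\ge L\ge 2$ and $d\ge 2$, the vector $x^*$ is the unique minimizer of $f_d$
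over $\Delta_m$.
\end{corollary}

The other main result of \cite{Polak} is a criterion for all members of a sequence of
invariant matrices to be positive semidefinite. We state it for general $L$. Fix an integer
$k\ge 0$, and let $S_{n-k}$ be the group of permutations of $[n]$ that fix $[k]$ pointwise.
Consider real symmetric matrices $(A^{(n)})_{n\ge k}$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{c1} The rows and columns of $A^{(n)}$ are indexed by $\binom{[n]}{L}$.
\item\label{c2} The $(e,f)$-entry of $A^{(n)}$ is a number $a(e,f)$ that does not depend on $n$.
\item\label{c3} $a(\sigma e,\sigma f)=a(e,f)$ for all $n\ge k$, all $e,f\in\binom{[n]}{L}$
and all $\sigma\in S_{n-k}$.
\end{enumerate}
Then $a(e,f)$ depends only on
\[
I:=e\cap[k],\qquad J:=f\cap[k],\qquad t:=|(e\cap f)\setminus[k]|.
\]
Indeed, the parts of $e\cap f$, $e\setminus f$ and $f\setminus e$ outside $[k]$ have sizes
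$t$, $L-|I|-t$ and $L-|J|-t$, so any two pairs with the same $(I,J,t)$ are related by a
permutation fixing $[k]$ pointwise. We denote the common value by $a_t(I,J)$. It is defined
whenever $0\le t\le L$ and $I,J$ belong to
\[
\cP_t:=\{I\subseteq[k] : |I|\le L-t\},
\]
and it already occurs in $A^{(k+2L)}$. For $r=0,\ldots,L$, define the symmetric
$\cP_r\times\cP_r$ matrix $B_r$ by
\begin{align}\label{Br}
B_r(I,J):=\sum_{t=0}^r(-1)^{r-t}\binom rt a_t(I,J).
\end{align}
Neither the order nor the entries of $B_r$ involve $n$.

\begin{theorem}\label{reduction}
Let $(A^{(n)})_{n\ge k}$ satisfy \ref{c1}--\ref{c3}. Then $A^{(n)}$ is positive
semidefinite for all $n\ge k$ if and only if $B_0,\ldots,B_L$ are positive semidefinite.
\end{theorem}

\begin{remark}
The case $L=2$ is exactly \cite[Theorem 1.3]{Polak}. To see this, abbreviate
$k+1,\ldots,k+4$ to $1',\ldots,4'$, write $uv$ for the edge $\{u,v\}$, and list the members
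of $\cP_r$ by decreasing size. With $e,f$ ranging over $\binom{[k]}{2}$ and $i,j$ over
$[k]$, formula \eqref{Br} gives the symmetric block matrices
\begin{align*}
B_0&=\begin{pmatrix}
a(e,f)&a(e,j1')&a(e,1'2')\\
\ast&a(i1',j2')&a(i1',2'3')\\
\ast&\ast&a(1'2',3'4')
\end{pmatrix},\\[3pt]
B_1&=\begin{pmatrix}
a(i1',j1')-a(i1',j2')&a(i1',1'2')-a(i1',2'3')\\
\ast&a(1'2',1'3')-a(1'2',3'4')
\end{pmatrix},\\[3pt]
B_2&=a(1'2',1'2')-2a(1'2',1'3')+a(1'2',3'4').
\end{align*}
These are the two matrices and the scalar in that theorem. The case $L>2$ is left open in
\cite[Section 7]{Polak}.
\end{remark}

The two theorems are proved independently of each other, and no result from the literature
cited here is used in the proofs. The ingredients are as follows.
\begin{enumerate}[label=(\alph*)]
\item For Theorem~\ref{convex}, we attach independent standard exponential variables
$T_1,\ldots,T_n$ to the vertices and show that
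\[
f_d(x)=\frac1{d!}\,\Ex\Big[\Big(\sum_{e\in E}x_e\min_{v\in e}T_v\Big)^{d}\Big].
\]
So $f_d$ is an average of $d$-th powers of linear forms with nonnegative coefficients.
\item For Theorem~\ref{reduction}, we invert \eqref{Br}, which writes the quadratic form
of $A^{(n)}$ as a sum of quadratic forms of the $B_r$. One family of test vectors gives
the converse.
\end{enumerate}

\subsection{Motivation}

Consider $n$ first-come-first-served servers of speed $\mu$, fed by a Poisson stream of
jobs of rate $n\lambda$. With probability $x_e$, a job is copied to all servers in $e$.
The copies have independent exponential sizes of mean $1$, and the job leaves as soon as
one copy is completed. If the system is stable, the product formula of Gardner et al.\
\cite{Gardner} shows that the stationary number of jobs $Q_\lambda(x)$ satisfies
\begin{align}\label{stationary}
\Prob(Q_\lambda(x)=d)=\Prob(Q_\lambda(x)=0)\,\Big(\frac{n\lambda}{\mu}\Big)^d f_d(x).
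\end{align}
As shown in \cite{CBL} for $L=2$, the ratio
$\Prob(Q_\lambda(x^*)\ge d)/\Prob(Q_\lambda(x)\ge d)$ then tends to $f_d(x^*)/f_d(x)$ as
$\lambda\downarrow0$. Corollary~\ref{minimum} therefore says that uniform sampling is
optimal in light traffic, for every threshold $d\ge2$.

\subsection{Background: symmetry and exponential moments}

Both \cite{BLS} and \cite{Polak} expand the Hessian of $f_d$ in monomials and study the
coefficient matrices, which correspond to multigraphs with $d-2$ edges when $L=2$. Polak
block-diagonalizes these by decomposing $\R^E$ into irreducible $S_{n-k}$-modules, and
eliminates $n$ by a limit argument. He then checks the resulting blocks numerically for
each multigraph; there are $686$ of them for $d=9$. In Remark~\ref{hessian} all these
coefficient matrices turn out to be Gram matrices.

Our moment formula has a well-known ancestor. For $L=1$, the sum \eqref{fd} is the complete
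homogeneous symmetric polynomial $h_d$, and the formula reads
$d!\,h_d(x)=\Ex[(\sum_v x_vT_v)^d]$. This identity gives a standard proof of Hunter's
positivity theorem (see \cite[Section 4.3]{BCG}), and Sra \cite{Sra} used it to prove
convexity results for $h_d$. Linear combinations of minima are known as Lov\'asz extensions
or discrete Choquet integrals. Kojadinovic and Marichal \cite{KM} studied their moments and
distribution, also for exponential inputs. Computing a moment by integrating over ordered
times is the usual route to Kac's moment formula \cite{FP}. So the technique is classical,
and our contribution is to recognize $f_d$ as such a moment. The passage from convexity to
Corollary~\ref{minimum} by symmetry is from \cite{BLS}.

The statement of Theorem~\ref{reduction} for $L=2$, and the idea of letting $n\to\infty$,
are due to Polak. For $k=0$, the differences \eqref{Br} are those in Hoeffding's analysis of
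the variance of $U$-statistics \cite{Hoeffding}. Related uses of M\"obius inversion occur in
the symmetry reduction of flag algebra computations \cite{Brosch}. Our last step is the
familiar argument that the terms of an infinite exchangeable sequence cannot be negatively
correlated \cite{Aldous}.

\subsection{Outline of the paper}

Section~\ref{secconvex} proves Theorem~\ref{convex} and Corollary~\ref{minimum}, and
Section~\ref{secreduction} proves Theorem~\ref{reduction}. Section~\ref{secext} discusses
the queue outside light traffic.

\section{Proof of Theorem~\ref{convex}: a moment formula}\label{secconvex}

Let $T_1,\ldots,T_n$ be independent random variables with $\Prob(T_v>t)=\exp(-t)$ for
$t\ge0$. For $e\in E$ and $x\in\R^E$, set
\[
Y_e:=\min_{v\in e}T_v,\qquad Z(x):=\sum_{e\in E}x_eY_e.
\]
All moments of these variables are finite, as $0\le Y_e\le T_1+\cdots+T_n$.

\begin{proposition}\label{moment}
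For all $x\in\R^E$ we have $f_d(x)=\Ex[Z(x)^d]/d!$.
\end{proposition}

\begin{proof}
We have $Z(x)=\int_0^\infty w(t)\,dt$, where $w(t):=\sum_e x_e\mathbf 1_{\{Y_e>t\}}$.
The product $w(t_1)\cdots w(t_d)$ is symmetric in $t_1,\ldots,t_d$, so its integral over
$D:=\{t\in\R^d : t_1>\cdots>t_d>0\}$ equals $Z(x)^d/d!$. Expanding the product and taking
expectations gives
\begin{align}\label{expand}
\frac{\Ex[Z(x)^d]}{d!}=\sum_{(e_1,\ldots,e_d)\in E^d}x_{e_1}\cdots x_{e_d}
\int_D\Prob\big(Y_{e_i}>t_i\text{ for all }i\big)\,dt.
\end{align}
Fix $(e_1,\ldots,e_d)$, and put $c_i:=|e_1\cup\cdots\cup e_i|$ and $c_0:=0$. As the $t_i$
decrease, the event in \eqref{expand} says that $T_v>t_i$ whenever $e_i$ is the
\emph{first} edge of the tuple that contains $v$. For given $i$ there are $c_i-c_{i-1}$
such vertices $v$. Hence the event has probability
\[
\exp\Big(-\sum_{i=1}^d(c_i-c_{i-1})t_i\Big)=\exp\Big(-\sum_{i=1}^dc_is_i\Big),
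\qquad\text{where } s_i:=t_i-t_{i+1},\quad t_{d+1}:=0.
\]
The substitution $t\mapsto s$ has determinant $1$ and maps $D$ onto $(0,\infty)^d$. So the
integral in \eqref{expand} is $1/(c_1\cdots c_d)$, and the right-hand side of
\eqref{expand} is $f_d(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{convex}]
For each outcome of $T_1,\ldots,T_n$, the function $x\mapsto Z(x)$ is linear, and it is
nonnegative on $\R^E_{\ge0}$. So $x\mapsto Z(x)^d$ is convex there, and hence so is its
expectation $d!\,f_d$.

Since $z\mapsto z^d$ is strictly convex on $[0,\infty)$, strict convexity follows if
$\Prob(Z(x)\ne Z(x'))>0$ whenever $x\ne x'$. Choose $e$ with $x_e\ne x'_e$. The difference
$Z(x)-Z(x')$ is a continuous function of $(T_1,\ldots,T_n)$ and takes the value
$x_e-x'_e$ at the indicator vector of $e$. So it is nonzero on a nonempty open subset of
$(0,\infty)^n$, and such a set has positive probability.
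\end{proof}

\begin{proof}[Proof of Corollary~\ref{minimum}]
By compactness and strict convexity, $f_d$ has exactly one minimizer over $\Delta_m$. The
permutations of $[n]$ preserve $f_d$ and $\Delta_m$, so they fix this minimizer. They act
transitively on $E$, so the minimizer is $x^*$.
\end{proof}

\begin{remark}\label{hessian}
The computation in \cite{Polak} establishes more than convexity. Write the Hessian of
$f_d$ as $\sum_{|\gamma|=d-2}x^\gamma Q_\gamma$, with $\gamma\in\mathbb Z_{\ge0}^E$. It is
verified there that every $Q_\gamma$ is positive semidefinite if $L=2$ and $d\le9$. This
too holds for all $d$ and $L$. Let $Y$ be the column vector $(Y_e)_{e\in E}$. By
Proposition~\ref{moment}, the Hessian equals $\Ex[Z(x)^{d-2}\,YY\T]/(d-2)!$, so the
multinomial theorem gives
\[
Q_\gamma=\Ex\Big[\Big(\prod_{e\in E}\frac{Y_e^{\gamma_e}}{\gamma_e!}\Big)\,YY\T\Big]
\succeq0.
\]
\end{remark}

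\section{Proof of Theorem~\ref{reduction}: binomial inversion}\label{secreduction}

We write $v_e$ for the standard basis vector corresponding to the edge $e$.

\begin{proof}[Proof of Theorem~\ref{reduction}]
\emph{Sufficiency.} Binomial inversion of \eqref{Br} gives
$a_t(I,J)=\sum_{r=0}^t\binom tr B_r(I,J)$ for $I,J\in\cP_t$. In other words,
\begin{align}\label{inverse}
a(e,f)=\sum_{S\subseteq(e\cap f)\setminus[k]}B_{|S|}\big(e\cap[k],\,f\cap[k]\big).
\end{align}
Let $n\ge k$ and $u\in\R^{\binom{[n]}{L}}$. For $S\subseteq[n]\setminus[k]$ with $|S|\le L$,
define $u^S\in\R^{\cP_{|S|}}$ by letting $u^S_I$ be the sum of $u_e$ over all edges $e$
with $e\supseteq S$ and $e\cap[k]=I$. Multiplying \eqref{inverse} by $u_eu_f$ and summing
over $e,f$ yields
\[
u\T A^{(n)}u=\sum_{S\subseteq[n]\setminus[k],\ |S|\le L}(u^S)\T B_{|S|}\,u^S.
\]
This is nonnegative if all $B_r$ are positive semidefinite.

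\medskip\noindent
\emph{Necessity.} Suppose that all $A^{(n)}$ are positive semidefinite. Fix
$r\in\{0,\ldots,L\}$, a vector $y\in\R^{\cP_r}$ and an integer $N\ge2$. Taking $n$ large
enough, choose the following pairwise disjoint subsets of $[n]\setminus[k]$:
\begin{itemize}
\item pairs $\{p_1,q_1\},\ldots,\{p_r,q_r\}$;
\item a set $F_{j,I}$ of size $L-r-|I|$, for each $j\in[N]$ and $I\in\cP_r$.
\end{itemize}
Let $\mathcal S$ consist of the $2^r$ sets that are formed by picking one element from each
pair. For $S\in\mathcal S$ put $\varepsilon(S):=(-1)^{|S\cap\{q_1,\ldots,q_r\}|}$, and define
\[
w_j:=\sum_{I\in\cP_r}\ \sum_{S\in\mathcal S}y_I\,\varepsilon(S)\,v_{I\cup S\cup F_{j,I}}
\qquad(j\in[N]).
\]
If $j\ne j'$, then outside $[k]$ the edges $I\cup S\cup F_{j,I}$ and
$J\cup S'\cup F_{j',J}$ intersect in $S\cap S'$. For each $S$ there are $\binom rt$ sets
$S'\in\mathcal S$ with $|S\cap S'|=t$, and they all satisfy
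$\varepsilon(S)\varepsilon(S')=(-1)^{r-t}$. Therefore
\[
w_j\T A^{(n)}w_{j'}=2^r\sum_{I,J\in\cP_r}y_Iy_J\sum_{t=0}^r(-1)^{r-t}\binom rt a_t(I,J)
=2^r\,y\T B_r\,y\qquad(j\ne j').
\]
By \ref{c2} and \ref{c3}, the number $\kappa:=w_j\T A^{(n)}w_j$ does not depend on $j$, $N$
or $n$. Testing $A^{(n)}$ on $w_1+\cdots+w_N$ gives
\[
0\le N\kappa+N(N-1)\,2^r\,y\T B_r\,y.
\]
Divide by $N^2$ and let $N\to\infty$ to obtain $y\T B_r\,y\ge0$.
\end{proof}

\section{Possible extensions}\label{secext}

Corollary~\ref{minimum} also gives information at arbitrary load. Put $f_0:=1$, and note
that $f_1=1/L$ on $\Delta_m$. Summing \eqref{stationary} over $d$ gives
\[
\frac1{\Prob(Q_\lambda(x)=0)}=\sum_{d\ge0}\Big(\frac{n\lambda}{\mu}\Big)^df_d(x),
\]
and $x^*$ minimizes every term. So among the stable choices of $x$, uniform sampling
maximizes the probability that the system is empty. Cardinaels, Borst and Van Leeuwaarden
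\cite[Conjecture 1]{CBL} conjecture, for $L=2$, that $Q_\lambda(x^*)$ is even stochastically
smaller than $Q_\lambda(x)$ at every load. We do not prove this stronger statement. They
show that it would follow if $x^*$ minimized each ratio $f_d/f_{d-1}$, and
Proposition~\ref{moment} turns this into a question about consecutive moments of $Z(x)$.

\end{document}
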